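\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\key}{\op{key}}
\newcommand{\vect}{\op{vec}}
\newcommand{\tm}{\op{time}}
\newcommand{\start}{\op{start}}
\newcommand{\sh}{\op{sh}}
\newcommand{\out}{\op{out}}

\title{Constant update time for complex event recognition\\ with joins, aggregation, and sliding windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex event recognition engine reads a stream and, after each event, lists the matches of a pattern that end at this event and began inside a sliding window. Our patterns are parallelized complex event automata, which combine sequencing, iteration, and joins. The best known algorithm, due to Pinto and Riveros, supports equality joins and spends time logarithmic in the size of the window on each event. We prove that worst-case constant time per event suffices, with output-linear delay. The bound still holds when joins are Boolean combinations of equalities, when subpatterns have windows of their own, when unreported events are aggregated in a monoid, and when the outer window is chosen only at enumeration time. To obtain it, we extend the Enumerable Compact Sets with Shifts of Mu\~noz and Riveros so that they skip expired outputs. The extension rests on a fully persistent heap of bounded degree with worst-case constant insertion time. This heap also answers a question of Eppstein on maintaining heaps on the paths of a growing tree.
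\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{streaming enumeration algorithm} alternates between two phases. When an event arrives, it updates an index. On request, it lists the answers from that index, one at a time. The best possible guarantee is constant update time together with \emph{output-linear delay}, meaning that each answer is produced in time proportional to its own length. The cost then depends neither on the length of the stream nor on the number of partial matches, which can be exponential.

In complex event recognition, this guarantee was first obtained for regular patterns that test each event in isolation~\cite{GRUV21}. It has since been extended in two directions. The CORE system~\cite{CORE22} adds \emph{sliding windows}, which discard the matches that began too long ago. Grez and Riveros~\cite{GR20} add \emph{joins}, which compare successive events of a match by equalities and disequalities. Pinto and Riveros~\cite{PR24} combined joins and windows in their \emph{parallelized complex event automata} (PCEA), a model that also captures the hierarchical conjunctive queries. Their algorithm supports equality joins, and its update time is logarithmic in the window size~$w$. To our knowledge this is the best bound, and it has remained open whether joins and windows together force a dependence on~$w$. For hierarchical queries alone one can delete expired events in constant time~\cite{BKS17}, but that method does not cover sequencing or iteration. Pinto and Riveros also ask which predicates other than equality can be supported. More recently, Bourhis, Riveros, and Salas~\cite{BRS26} asked for constant update time in the presence of \emph{aggregation}.

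We show that no dependence on the window is needed, and that this remains true for a much larger class of patterns.
\begin{enumerate}
\item We evaluate PCEA under sliding windows with worst-case constant update time and output-linear delay (Theorem~\ref{thm:main}). This removes the logarithmic factor of~\cite{PR24}, and the index takes space linear in the window (Corollary~\ref{cor:pcea}).
\item The same theorem allows Boolean combinations of equalities as joins, nested windows, and aggregation over any monoid. Timestamps may be out of order, and the outer window may change from one request to the next. Aggregates are reported but cannot be tested, so our answer to the question of~\cite{BRS26} is partial. Section~\ref{sec:future} explains why some restriction of this kind is necessary.
\item We add constraints on the time between joined events in constant amortized time, and range predicates in logarithmic time (Corollaries~\ref{cor:gaps} and~\ref{cor:range}).
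\item We maintain a bounded-degree heap for every root path of a tree that grows by leaves, in worst-case constant time per leaf (Corollary~\ref{cor:paths}). Eppstein~\cite{Epp98} obtained $O(\log^* n)$ time per leaf and asked for the best possible bound.
\end{enumerate}

Our starting point is the Shift-ECS data structure, which Mu\~noz and Riveros~\cite{MR25} designed for queries over compressed documents, building on~\cite{ABJM17,MR22}. It supports union, product, and shift of sets of outputs in constant time. A shift is recorded once and accumulated during enumeration, and every operation returns a \emph{safe} node, from which a node that contributes to an output is a bounded number of steps away. We keep this design and use shifts for aggregates instead of positions.

Windows require more, because the nearby node must now contribute to an output that has not expired. Unions must therefore be ordered by time, as in a heap, and the standard heaps lose a logarithm on one side. A persistent binary heap reports the items above a threshold in constant time each, but inserts in logarithmic time. The queues of Brodal and Okasaki~\cite{BO96} insert in constant time, but pay a logarithm per extracted item (see also~\cite{SZ22}). Our main technical result, Theorem~\ref{thm:heap}, is a fully persistent heap that takes constant time on both sides. It also supports shifts, and it skips the items that fail a conjunction of disequalities.

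\paragraph{Earlier techniques} Pruning by the latest start time of a node comes from~\cite{CORE22,PR24}, and our evaluation loop follows that of~\cite{PR24}. Melding two heaps by inserting one into the other as a single item is the bootstrapping of~\cite{BO96}. Heaps with lazy shifts appear in~\cite{BGJR21}, and shifts from a monoid in~\cite{LS24}. The nodes of our heap hold weighted representative families~\cite{FLPS16}; representatives were used for disequalities in~\cite{BDG07}. Spreading the carries of a binary counter over later operations goes back to~\cite{OvL81}, and doing so with shared suspended computations to~\cite{Oka98}.

\paragraph{Organization of the paper} Section~\ref{sec:setting} defines the automata and states the main theorem. Section~\ref{sec:heap} constructs the heap. Section~\ref{sec:ecs} describes the structure that stores outputs and how to enumerate from it, and Section~\ref{sec:ops} implements its operations. The evaluation algorithm is in Section~\ref{sec:eval} and its applications are in Section~\ref{sec:apps}. Section~\ref{sec:future} lists open questions.

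\section{Setting and main problem}\label{sec:setting}

\paragraph{Streams and outputs} A \emph{stream} is a sequence of events $t_1t_2\ldots$, where each event $t$ has a numerical timestamp $\tm(t)$. We fix a monoid $(\MM,\cdot,1)$ of aggregates, which need not be commutative. Typical choices are sums, maxima, and affine updates of a fixed number of registers.

An \emph{output} is a non-empty string $z=(o_1,m_1)\ldots(o_\ell,m_\ell)$, where each $o_j$ is a symbol with a timestamp and $m_j\in\MM$. We write $|z|=\ell$ and $\start(z)=\min_j\tm(o_j)$. The \emph{shift} of $z$ by $s\in\MM$ acts on its first pair:
\[
\sh(z,s)\ =\ (o_1,s\cdot m_1)(o_2,m_2)\ldots(o_\ell,m_\ell).
\]
We work with finite bags of outputs. Shift and concatenation extend to bags elementwise, and $\uplus$ is the union that adds multiplicities. For a bag $L$ and a threshold $\theta$, let $L_{\ge\theta}$ consist of the outputs $z$ in $L$ with $\start(z)\ge\theta$.

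\paragraph{Automata} An automaton $\cA=(Q,\Delta,F)$ has an ordered finite set of states $Q$, final states $F\subseteq Q$, and a finite set of transitions $\Delta$. A transition $\delta$ has a set of source states $P_\delta\subseteq Q$, a target state $q_\delta$, a unary predicate $U_\delta$ on events, and a binary predicate $B_{\delta,p}$ for each $p\in P_\delta$. It is of one of two kinds:
\begin{itemize}
\item a \emph{marking} transition has a non-empty set of labels and a \emph{width} $\omega_\delta\in[0,\infty]$;
\item a \emph{silent} transition has exactly one source state and a function $\gamma_\delta$ from events to $\MM$.
\end{itemize}
The size of $\cA$ is $|\cA|=|Q|+\sum_\delta(|P_\delta|+1)$.

Runs are trees, defined inductively together with their outputs. Let $P_\delta=\{p_1<\dots<p_d\}$, possibly with $d=0$. A \emph{run $\rho$ ending in $q_\delta$ at position $i$} has a root $(\delta,i)$ such that $U_\delta(t_i)$ holds, and subtrees $\rho_1,\dots,\rho_d$. Each $\rho_k$ is a run ending in $p_k$ at some position $j_k<i$ such that $B_{\delta,p_k}(t_{j_k},t_i)$ holds. Its output is
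\[
\out(\rho)\ =\ \begin{cases}
((\delta,i),1)\cdot\out(\rho_1)\cdots\out(\rho_d)&\text{if $\delta$ is marking,}\\
\sh(\out(\rho_1),\gamma_\delta(t_i))&\text{if $\delta$ is silent,}
\end{cases}
\]
where the symbol $(\delta,i)$ has timestamp $\tm(t_i)$. If $\delta$ is marking, we further require $\start(\out(\rho))\ge\tm(t_i)-\omega_\delta$. This is how a subpattern gets a window of its own.

Thus an output lists the marked events, each with the aggregate of the silent events between it and the next marked event above it. The leaves of a run are marking. Hence, when timestamps do not decrease, $\start(\out(\rho))$ is the timestamp of the earliest event of $\rho$. We write $\sem{\cA}_i$ for the bag that contains one output for each run ending in a final state at position~$i$.

\begin{exa}
Consider a login, followed by one or more payments and then a withdrawal, all on the same card. Each payment must be made in a different country from the event before it in this sequence. The withdrawal must also be preceded, at any point, by a password reset on the card.

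Two marking transitions without sources send logins to a state $p$ and resets to a state $q$. Two silent transitions, from $p$ to $p'$ and from $p'$ to $p'$, read payments. They test that the cards are equal and the countries differ, and they add the amount paid. A marking transition with sources $\{p',q\}$ reads the withdrawal and tests that the cards are equal. A window may contain exponentially many runs. Each output has length three, and its login carries the total of the payments.
\end{exa}

Let $\cC_e$ be the class of automata in which every binary predicate $B(t,t')$ is a Boolean combination of at most $e$ atoms $f(t)=g(t')$. Here $f$ and $g$ are functions from events to data values. A conjunction of equalities is a single equality between tuples, so it counts as one atom.

\paragraph{Main result} For a class $\cC$ and a given automaton $\cA\in\cC$, we consider the following problem.
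\begin{center}
\fbox{\begin{tabular}{rl}
\textbf{Problem:}&$\textsc{WindowEnum}[\cC]$\\\hline
\textbf{Update:}&read the next event $t_i$ and produce an index $\mathcal D_i$\\
\textbf{Enumeration:}&given $\mathcal D_i$ and a threshold $\theta$, enumerate $(\sem{\cA}_i)_{\ge\theta}$
\end{tabular}}
\end{center}
A sliding window of width $w$ is the choice $\theta=\tm(t_i)-w$. Output-linear delay means that each output $z$ is completed within $O(|z|)$ steps of the previous one, or of the start of the enumeration, and that the end is detected in $O(1)$ steps.

We use a word RAM. We charge constant time for operations on timestamps, for products in $\MM$, and for evaluating the unary predicates and functions of $\cA$ on an event. As in~\cite{PR24}, a dictionary access takes constant time. If dictionaries are implemented by hashing, they are the only source of randomness or amortization in Theorem~\ref{thm:main}. By numbering the data values through a dictionary, we may assume that they are one-word integers. Integer multiplication is needed only for disequalities.

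\begin{thm}\label{thm:main}
For every fixed $e$, the problem $\textsc{WindowEnum}[\cC_e]$ can be solved with worst-case update time $O(|\cA|)$ and output-linear delay. The constants in both bounds depend only on $e$.
\end{thm}

The proof occupies Sections~\ref{sec:heap}--\ref{sec:eval}.

\section{Persistent heaps with constant-time insertion}\label{sec:heap}

Throughout this section, $r\ge1$ is a constant. The case $r=1$ gives ordinary max-heaps, and it is enough for equality joins. Larger values of $r$ serve to handle disequalities.

\paragraph{Cover trees} An \emph{item} $e$ has a key $\key(e)$, a non-zero vector $\vect(e)\in\mathbb Z^r$ that occupies $O(1)$ words, and a payload $(x,m)$, where $x$ is a pointer and $m\in\MM$. Shifting the item by $s$ replaces $m$ with $s\cdot m$. A collection $T$ of items \emph{covers} $e$ if
\[
\vect(e)\ \in\ \operatorname{span}_{\mathbb Q}\{\vect(f)\mid f\in T,\ \key(f)\ge\key(e)\}.
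\]
Covering is transitive: if $T$ covers all items of $T'$ and $T'$ covers $e$, then $T$ covers $e$. For $|T|=O(1)$ it can be tested in constant time with determinants.

A \emph{cover tree} is a rooted tree in which each node holds at most $r$ items, called its \emph{top}, that cover all items in its subtree. The \emph{contents} of the tree is the bag of all its items. Since vectors are non-zero, the contents is empty exactly when the top of the root is empty.

An item $e$ \emph{matches} a vector $y\in\mathbb Z^r$ if $\vect(e)\cdot y\ne0$. A vector that is not orthogonal to $y$ cannot lie in the span of vectors that are. This gives the property for which cover trees are defined:
\begin{equation}\label{eq:top}
\text{if some item of a cover tree matches $y$, then a matching item of largest key is in its top.}
\end{equation}

\paragraph{Shifts} Nodes are immutable and may be shared. Every pointer to a node carries an element $s\in\MM$, and stands for the tree below that node with all items shifted by $s$. To shift a tree, we multiply this element. To follow a pointer, we copy the node and shift its items and its outgoing pointers by $s$, which takes constant time when degrees are bounded. The procedures below follow pointers in this way and never inspect a payload, so they need not mention shifts.

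\begin{thm}\label{thm:heap}
There is a fully persistent data structure for bags of items in which every version is a cover tree with at most four children per node. Inserting an item into any version, and shifting all items of any version, take worst-case constant time.
\end{thm}

We call this structure a \emph{heap of dimension $r$}. We build it from a merge operation whose cost is proportional to height, and then arrange that tall trees are merged rarely and in the background.

\begin{lem}\label{lem:merge}
Given binary cover trees $X$ and $Y$ of height at most $h$, one can build in time $O(h+1)$ a binary cover tree $\op{merge}(X,Y)$ that holds the items of both. The two subtrees of its root have heights at most those of $X$ and $Y$, respectively.
\end{lem}
\begin{proof}
We first show how to remove an item $e$ from the top $T$ of a tree, keeping the other items of $T$ in the top and the shape of the tree unchanged. Let $T'=T-e$, and let $C$ be the union of the tops of the children. If $T'$ covers every item of $C$, it is a valid top by transitivity. Otherwise, let $f$ be an item of largest key among those of $C$ that $T'$ does not cover. We take $T'+f$ as the new top, and remove $f$ recursively from its child.

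The item $f$ is covered by $T$ but not by $T'$. Hence $\vect(e)$ lies in the span of $\vect(f)$ and the vectors of the items of $T'$ with key at least $\key(f)$. Now let $f'\in C$ be any item not covered by $T'$, so that $\key(f')\le\key(f)$. Write $\vect(f')$ as a combination witnessing that $T$ covers $f'$, and substitute for $\vect(e)$. The result witnesses that $T'+f$ covers $f'$. So $T'+f$ covers $C$, and by transitivity the whole subtree. The recursion follows a single path and takes time $O(h+1)$.

To merge, scan the items in the tops of $X$ and $Y$ by decreasing key. Keep an item if its vector is not in the span of those already kept. At most $r$ items are kept, and they cover both tops. Remove them from $X$ and $Y$, and make them the top of a new root above the two remaining trees.
\end{proof}

\paragraph{Records} A heap is a chain of \emph{records}, of levels $0,1,2,\ldots$, that behave like the digits of a binary counter. A record is a node of a cover tree with a top and up to four children:
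\begin{itemize}
\item an optional \emph{waiting} tree;
\item an optional \emph{pending} pair of trees;
\item an optional \emph{next} record, of the following level.
\end{itemize}
The waiting and pending trees are binary. They may have empty contents and still count as present. The \emph{empty record} has an empty top and no children.

A record with a pending pair also points to a \emph{job}. This is a suspended computation whose result will be a record holding the items of the pending pair and of the next record. The job is not a child, and is ignored when the heap is read. A pointer to a job carries a shift like any other pointer, and this shift is applied when the result is fetched. The job itself works on the arguments that it received when it was created.

The procedure $\op{push}(R,X)$ adds a binary cover tree $X$ to a record $R$ with top $T$.
\begin{enumerate}
\item Merge $X$ with the one-node tree whose top is $T$. Let $T'$ be the top of the result, and let $Z$ be the merge of its two subtrees.
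\item If $R$ has no waiting tree, return a copy of $R$ with top $T'$ and waiting tree $Z$.
\item Otherwise, let $Z_0$ be the waiting tree. Let $N$ be the result of the job of $R$, or the empty record if $R$ has no job. Create, without running it, a job that computes $\op{push}(N,\op{merge}(Z_0,Z))$. Return a record with top $T'$, no waiting tree, pending pair $(Z_0,Z)$, next record $N$, and this job.
\end{enumerate}
Suppose that the result fetched in step~3 is available. By induction, $N$ holds exactly the items of the pending pair and the next record that it replaces. So the returned record holds the items of $R$ and of $X$. Its top $T'$ covers $T$ and $X$, and therefore all these items. Thus it is a cover tree.

The \emph{level} of a push is that of its record, and the level of a job is that of the push it performs. At level $0$ we only push one-node trees. If the trees pushed at level $j$ have height at most $2j$, then $Z$ has height at most $2j+1$, and the trees pushed at level $j+1$ have height at most $2j+2$. By Lemma~\ref{lem:merge}, a job of level $j\ge1$ therefore takes time $O(j)$. Giving each job its own recursion stack, we split it into fewer than $aj$ constant-time \emph{steps}, for a constant $a$. A job may create one job of the next level, its \emph{successor}. When it finishes, it stores its result and a pointer to its successor.

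\paragraph{Scheduling the jobs} A version of the heap consists of a pointer to a record of level $0$ and a stack of jobs, kept as a persistent linked list. Jobs are shared between versions and are the only mutable objects. Each job is executed once, and it does not matter on behalf of which versions its steps are taken.

To shift a version, we shift its record pointer and keep its stack. To insert an item, we push its one-node tree at level $0$. If this creates a job, we put the job on the stack. Then we perform $2a$ \emph{rounds}. A round looks at the topmost job, if there is one. If that job is unfinished, the round executes one of its steps. Otherwise the round removes it from the stack and puts its successor, if any, in its place.

\begin{lem}\label{lem:schedule}
No push ever asks for the result of an unfinished job.
\end{lem}
\begin{proof}
Consider the first time this happens, during the construction of some version. Number by $1,2,\ldots$ the insertions that lead from the empty heap to this version. We only consider the pushes and jobs of this history.

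Each push at level $j$, except the first, is applied to the record returned by the preceding push at level $j$, up to a shift. Every second one creates a job of level $j+1$. Say that a job created by the level-$0$ push of insertion $n$ has \emph{origin} $n$, and that a successor inherits the origin of its creator. By induction on $j$, the $i$-th job of level $j$ has origin $2^ji$. So the jobs of origin $n$ form a chain, with one job for each level $j\ge1$ such that $2^j$ divides $n$.

The offending push is about to create a job of some level $j$, and it asks for the result of the preceding job $J$ of that level. If $J$ has origin $n$, the new job has origin $n+2^j$. Hence insertions $n,\ldots,n+2^j-1$ are complete, and $J$ did not finish during any of their $2a\cdot2^j$ rounds. Throughout these rounds, the stack contained $J$ or an earlier job of its chain. So each round looked at that job or at one above it, that is, at a job with origin in $[n,n+2^j)$ and level at most $j$.

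At most $2^{j-i}$ of these jobs have level $i$. Each of them occupies at most $ai$ rounds, including the round that removes it. The number of rounds is therefore at most
\[
\sum_{i=1}^{j}ai\,2^{j-i}\ <\ 2a\cdot2^j,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heap}]
By Lemma~\ref{lem:schedule} every push can be carried out, so every version is a cover tree with the right contents. An insertion consists of a push at level $0$ and $2a$ rounds, each of constant cost. A shift is one product in $\MM$. The cover tree of a version consists of immutable nodes, so later operations do not affect it.
\end{proof}

\section{Enumerable compact sets with shifts and windows}\label{sec:ecs}

We now define the structure that stores outputs, which we call a \emph{windowed Shift-ECS}. Each of its nodes $x$ denotes a non-empty bag of outputs $\sem{x}$ and stores the latest start time in this bag,
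\[
\key(x)\ =\ \max\{\start(z)\mid z\in\sem{x}\}.
\]
Thus $\sem{x}_{\ge\theta}$ is non-empty exactly when $\key(x)\ge\theta$. Shifts do not change keys.

\paragraph{The structure} There are four kinds of nodes, and each node refers only to older ones. In every heap that we use, an item has a payload $(x,m)$ where $x$ is a node. The item denotes $\sh(\sem{x},m)$, and its key is $\key(x)$.
\begin{itemize}
\item A \emph{bottom node} holds a symbol $o$ and denotes the single output $(o,1)$. Its key is $\tm(o)$.
\item A \emph{product node} $(v_1,v_2,\theta_0)$ holds two safe nodes and a threshold $\theta_0\le\min(\key(v_1),\key(v_2))$. It denotes $(\sem{v_1}\cdot\sem{v_2})_{\ge\theta_0}$, and its key is $\min(\key(v_1),\key(v_2))$.
\item A \emph{selection} $(X,y)$ holds a pointer $X$ to a subtree of a heap, and a vector $y$ that is matched by some item of $X$. It denotes the union of the bags of all items of $X$ that match $y$. By~\eqref{eq:top}, its key can be read from the top of $X$.
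\item A \emph{safe node} $(u,s,H)$ holds a bottom or product node $u$, an element $s\in\MM$, and a heap $H$ of dimension~$1$. All items of $H$ have vector $1$ and key at most $\key(u)$. The node denotes the union of $\sh(\sem{u},s)$ and the bags of all items of $H$. Its key is $\key(u)$.
\end{itemize}
Bottom and product nodes are called \emph{output nodes}. A \emph{table} is a heap all of whose payloads point to safe nodes. We impose one restriction, which takes the place of the bounded output-depth of~\cite{MR25}:
\begin{equation}\label{eq:safe}
\text{in the heap of a safe node, every payload points to a safe node or to a selection on a table.}
\end{equation}

\paragraph{Pieces} A safe node or a selection $x$ can be split in constant time into a bounded number of \emph{pieces} $(x_0,m_0),\ldots,(x_k,m_k)$ such that
\begin{equation}\label{eq:pieces}
\sem{x}=\biguplus_{i=0}^{k}\sh(\sem{x_i},m_i)\qquad\text{and}\qquad\key(x_0)=\key(x).
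\end{equation}
We call $(x_0,m_0)$ the \emph{leading} piece. For a safe node $(u,s,H)$, the leading piece is $(u,s)$. If $H$ is non-empty, there is one more piece, the selection $(H,1)$ with trivial shift.

The pieces of a selection $(X,y)$ are of two sorts. First come the payloads of the items in the top of $X$ that match $y$. Then come the selections $(X',y)$, with trivial shift, for the children $X'$ that contain a matching item. By~\eqref{eq:top}, these children can be recognized from their tops, and a payload of largest key can be taken as the leading piece.

By~\eqref{eq:safe}, following leading pieces reaches an output node after at most three splits. The longest case goes from a selection on the heap of a safe node to a selection on a table, then to a safe node, and then to an output node.

\paragraph{The enumeration algorithm} Algorithm~\ref{alg:enum} is a backtracking search without dead ends. A \emph{configuration} $(z,L)$ consists of the part $z$ of an output built so far and an agenda $L$ of triples $(x,m,\theta)$. Both are persistent linked lists, with $z$ stored in reverse, so that saving a configuration takes constant time.

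\begin{algorithm}[t]
\caption{Enumeration of $\sem{v}_{\ge\theta}$ for a safe node $v$.}\label{alg:enum}
\begin{algorithmic}[1]
\Procedure{Enumerate}{$v,\theta$}
\If{$\key(v)<\theta$} \textbf{return} \EndIf
\State $\mathit{St}\gets$ the stack containing only $(\varepsilon,[(v,1,\theta)])$
\While{$\mathit{St}$ is not empty}
  \State $(z,L)\gets\op{pop}(\mathit{St})$
  \While{$L$ is not empty}
    \State $(x,m,\tau)\gets\op{head}(L)$;\quad $L\gets\op{tail}(L)$
    \If{$x$ is a bottom node with symbol $o$}
      \State $z\gets z\cdot(o,m)$
    \ElsIf{$x$ is a product node $(v_1,v_2,\theta_0)$}
      \State $\tau'\gets\max(\tau,\theta_0)$;\quad $L\gets(v_1,m,\tau')::(v_2,1,\tau')::L$
    \Else
      \State split $x$ into pieces $(x_0,m_0),\ldots,(x_k,m_k)$
      \For{each $i\in[1,k]$ with $\key(x_i)\ge\tau$}
        \State put $(z,\ (x_i,m\cdot m_i,\tau)::L)$ on $\mathit{St}$
      \EndFor
      \State $L\gets(x_0,m\cdot m_0,\tau)::L$
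    \EndIf
  \EndWhile
  \State \textbf{print} $z$
\EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:enum}
For every safe node $v$ and every threshold $\theta$, Algorithm~\ref{alg:enum} enumerates the bag $\sem{v}_{\ge\theta}$ with output-linear delay and no preprocessing.
\end{prop}
\begin{proof}
Let a triple $(x,m,\tau)$ denote the bag $\sh(\sem{x}_{\ge\tau},m)$. Let a configuration $(z,L)$ denote the concatenation of $z$ with the bags of the triples of $L$, in order. We claim that two invariants hold:
\begin{enumerate}
\item[(i)] every triple $(x,m,\tau)$ in a configuration has $\key(x)\ge\tau$;
\item[(ii)] the outputs already printed, the current configuration, and the configurations on the stack together make up $\sem{v}_{\ge\theta}$.
\end{enumerate}
Both hold initially. A step on a bottom node preserves them, since by (i) its output passes the threshold.

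For a product node, $\start(z_1z_2)\ge\tau'$ holds exactly when both $z_1$ and $z_2$ start at or after $\tau'$. Also $\sh(z_1z_2,m)=\sh(z_1,m)\,z_2$, because $z_1$ is non-empty. This gives (ii). The keys of $v_1$ and $v_2$ are at least $\theta_0$ by definition, and at least $\tau$ by (i), so (i) is preserved.

A split preserves both invariants by~\eqref{eq:pieces}, since a piece with key below $\tau$ contributes nothing.

It remains to bound the work between popping a configuration and printing its output $z$. At most $|z|$ steps are on bottom nodes, since each appends a pair. Such a step shortens the agenda by one, a step on a product node lengthens it by one, and a split leaves its length unchanged. As the agenda ends up empty, fewer than $|z|$ steps are on product nodes. Each step on an output node is preceded by at most three consecutive splits. So the work, including printing, is $O(|z|)$.

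Every iteration of the outer loop prints one output, so the algorithm terminates. The end is detected by finding the stack empty, and (ii) then shows that exactly the required bag was printed.
\end{proof}

\section{Operations over windowed Shift-ECS}\label{sec:ops}

\paragraph{The operations} We use $\bot$ for the empty bag, and we let $v,v_1,v_2$ range over safe nodes and $\bot$. The following operations return a safe node or $\bot$, denoting the bag shown on the right:
\[
\begin{array}{ll}
\op{add}(o)&\{(o,1)\}\\
\op{prod}(v_1,v_2,\theta_0)&(\sem{v_1}\cdot\sem{v_2})_{\ge\theta_0}\\
\op{union}(v_1,v_2)&\sem{v_1}\uplus\sem{v_2}\\
\op{shift}(v,s)&\sh(\sem{v},s)\\
\op{select}(D,y)&\text{the union of the bags of the items of the table $D$ that match $y$.}
\end{array}
\]
One more operation, $\op{store}(D,x,v)$, returns the table $D$ extended by an item with vector $x$ and payload $(v,1)$. If $v=\bot$, it returns $D$.

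\begin{thm}\label{thm:ecs}
For tables of bounded dimension, these six operations are fully persistent and take worst-case constant time. From any node that they return, the outputs starting at or after any given threshold can be enumerated with output-linear delay.
\end{thm}
\begin{proof}
Arguments equal to $\bot$ are handled in the obvious way, so assume there are none. Write $H_\emptyset$ for the empty heap.

For $\op{add}$, create a bottom node $u$ and return $(u,1,H_\emptyset)$. For $\op{prod}$, return $\bot$ if $\min(\key(v_1),\key(v_2))<\theta_0$. Otherwise create the product node $u=(v_1,v_2,\theta_0)$ and return $(u,1,H_\emptyset)$.

For $\op{shift}(v,s)$ with $v=(u,s',H)$, return $(u,s\cdot s',H')$, where $H'$ is $H$ shifted by $s$.

For $\op{union}$, assume by symmetry that $\key(v_1)\ge\key(v_2)$, and let $v_1=(u,s,H)$. Insert an item with payload $(v_2,1)$ into $H$, and return $u$ and $s$ with the new heap. The new item has key at most $\key(u)$, so the node is safe.

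The operation $\op{store}$ is one insertion. For $\op{select}(D,y)$, return $\bot$ if no item in the top of $D$ matches $y$; this is correct by~\eqref{eq:top}. Otherwise split the selection $(D,y)$ into pieces. Since $D$ is a table, the leading piece is a safe node with a shift. Apply that shift, obtaining $(u,s,H)$, and insert all other pieces into $H$ as payloads. There are at most $r+3$ of them, where $r$ is the dimension of $D$. Each is a safe node or a selection on a table, and its key is at most $\key(u)$. Return $u$ and $s$ with the new heap. By~\eqref{eq:pieces} this safe node denotes the required bag.

All cases preserve~\eqref{eq:safe} and use a bounded number of heap operations. The claims follow from Theorem~\ref{thm:heap} and Proposition~\ref{prop:enum}.
\end{proof}

\section{Evaluation of automata over streams}\label{sec:eval}

For each position $i$ and state $q$, we compute a node $N_q^i$ that denotes the outputs of the runs ending in $q$ at position $i$. To extend earlier runs by a transition $\delta$, we need for each $p\in P_\delta$ a node that denotes
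\begin{equation}\label{eq:lookup}
\biguplus\ \{\,\sem{N_p^j}\mid j<i\text{ and }B_{\delta,p}(t_j,t_i)\,\}.
\end{equation}

\paragraph{Indexing a predicate} Fix $\delta$ and $p$. Let the atoms of $B_{\delta,p}$ be $f_\ell(t)=g_\ell(t')$ for $\ell\in E$, where $|E|\le e$. The \emph{type} of a pair $(t,t')$ is the set $\alpha\subseteq E$ of the atoms it satisfies. The predicate depends only on the type, and we call the types that satisfy it \emph{accepted}.

For a type $\alpha$, let $f_\alpha(t)=(f_\ell(t))_{\ell\in\alpha}$ and $g_\alpha(t')=(g_\ell(t'))_{\ell\in\alpha}$. Define two vectors, indexed by the subsets $S$ of $E\setminus\alpha$, by
\[
x_\alpha(t)_S=\prod_{\ell\in S}f_\ell(t),\qquad\qquad
y_\alpha(t')_S=\prod_{\ell\in(E\setminus\alpha)\setminus S}\bigl(-g_\ell(t')\bigr).
\]
Their dimension is at most $2^e$, and $x_\alpha(t)\neq0$ because its coordinate at $S=\emptyset$ is $1$. Their inner product is $\prod_{\ell\in E\setminus\alpha}(f_\ell(t)-g_\ell(t'))$. Hence
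\begin{equation}\label{eq:type}
(t,t')\text{ has type }\alpha\quad\Longleftrightarrow\quad f_\alpha(t)=g_\alpha(t')\ \text{ and }\ x_\alpha(t)\cdot y_\alpha(t')\ne0.
\end{equation}
We test the first condition with a dictionary and the second with a table. The dictionary maps a tuple $(\delta,p,\alpha,b)$ to a table $D[\delta,p,\alpha,b]$, which is initially empty.

\paragraph{The algorithm} Algorithm~\ref{alg:update} processes one event. It first fires all transitions, using the tables built from the earlier positions, and then stores the new nodes. A request with threshold $\theta$ is answered by $\textsc{Enumerate}(v,\theta)$, where $v$ is the returned node. If $v=\bot$, there are no outputs.

\begin{algorithm}[t]
\caption{The update phase for the event $t_i$.}\label{alg:update}
\begin{algorithmic}[1]
\Procedure{Update}{$t_i$}
\State $N_q^i\gets\bot$ for all $q\in Q$
\For{each $\delta\in\Delta$ such that $U_\delta(t_i)$ holds}
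  \For{each $p\in P_\delta$}
    \State $X_p\gets\bot$
    \For{each accepted type $\alpha$ of $B_{\delta,p}$}
      \State $X_p\gets\op{union}\bigl(X_p,\ \op{select}(D[\delta,p,\alpha,g_\alpha(t_i)],\,y_\alpha(t_i))\bigr)$
    \EndFor
  \EndFor
  \If{$\delta$ is silent with $P_\delta=\{p\}$}
    \State $v\gets\op{shift}(X_p,\gamma_\delta(t_i))$
  \Else
    \State $v\gets\op{add}((\delta,i))$
    \For{each $p\in P_\delta$ in increasing order}
      \State $v\gets\op{prod}(v,X_p,\tm(t_i)-\omega_\delta)$
    \EndFor
  \EndIf
  \State $N_{q_\delta}^i\gets\op{union}(N_{q_\delta}^i,v)$
\EndFor
\For{each $\delta\in\Delta$, $p\in P_\delta$, and accepted type $\alpha$ of $B_{\delta,p}$}
  \State $b\gets f_\alpha(t_i)$;\quad $D[\delta,p,\alpha,b]\gets\op{store}(D[\delta,p,\alpha,b],\,x_\alpha(t_i),\,N_p^i)$
\EndFor
\State \textbf{return} the $\op{union}$ of the nodes $N_q^i$ for $q\in F$
\EndProcedure
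\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} We show by induction on $i$ that $\sem{N_q^i}$ contains one output for each run ending in $q$ at position $i$.

When $t_i$ arrives, the table $D[\delta,p,\alpha,b]$ has one item for each $j<i$ such that $f_\alpha(t_j)=b$ and $N_p^j\ne\bot$. This item has vector $x_\alpha(t_j)$ and denotes $\sem{N_p^j}$. By~\eqref{eq:type}, the call to $\op{select}$ collects exactly those positions $j$ for which $(t_j,t_i)$ has type $\alpha$. Each pair has exactly one type, so $X_p$ denotes the bag~\eqref{eq:lookup}.

A run with root $(\delta,i)$ is determined by a choice of one subrun for each $p\in P_\delta$. By the induction hypothesis, the choices for $p$ correspond to the elements of $\sem{X_p}$. If $\delta$ is silent, the shift gives the outputs of these runs. If $\delta$ is marking, the products form all concatenations and keep those that start at or after $\tm(t_i)-\omega_\delta$. A concatenation meets this bound only if all its prefixes do, so the intermediate products discard nothing that is needed. When $P_\delta=\emptyset$, the bound holds because $\omega_\delta\ge0$.

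Taking the union over the transitions completes the induction. In particular, the returned node denotes $\sem{\cA}_i$.

\emph{Time bounds.} An update makes $O(2^e|\cA|)$ dictionary accesses and calls to the operations of Section~\ref{sec:ops}, on tables of dimension at most $2^e$. Theorem~\ref{thm:ecs} gives both the update time and the delay.
\end{proof}

\section{Applications}\label{sec:apps}

\paragraph{Unambiguous PCEA} The automata of Pinto and Riveros with equality predicates are those in which all transitions are marking, all widths are infinite, and each binary predicate is one equality between tuples. Their key functions may be partial, which we model by two distinct dummy values, one for each side. Timestamps are positions, and the window size $w\geq 1$ is fixed in advance.

The \emph{valuation} of a run is the set of pairs $(\lambda,i)$ such that the run has a node $(\delta,i)$ and $\lambda$ is a label of $\delta$. An automaton is \emph{unambiguous} if no accepting run produces the same pair twice and distinct accepting runs have distinct valuations.

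\begin{cor}\label{cor:pcea}
An unambiguous PCEA $\cA$ with equality predicates can be evaluated under a sliding window of size $w$ with worst-case update time $O(|\cA|)$. Its valuations are enumerated without repetitions and with output-linear delay. The index occupies $O(|\cA|\,w)$ words and dictionary entries.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $e=1$ and $\theta=i-w$. By unambiguity, outputs correspond one to one to valuations. Each output is no longer than its valuation and is converted into it in time linear in the size of the valuation.

To bound the space, run staggered copies of the algorithm. Copy $c\ge0$ reads the positions $cw+1,\ldots,(c+2)w$ and answers the requests at the last $w$ of them. Copy $0$ also answers at its first $w$ positions. If $i>(c+1)w$, a run that starts at or after $i-w$ uses only positions greater than $cw$, so copy $c$ sees it. At most two copies are active at a time, and each allocates $O(|\cA|\,w)$ cells. The cells of a retired copy are released during the next $w$ updates.
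\end{proof}

The same argument bounds the space for every class $\cC_e$ when timestamps are positions and $w$ is fixed.

\paragraph{Time gaps and order predicates} Algorithm~\ref{alg:update} uses a binary predicate only to obtain the bag~\eqref{eq:lookup}. Other predicates can therefore be supported by changing the index.

\begin{cor}\label{cor:gaps}
Suppose that timestamps do not decrease. Theorem~\ref{thm:main} holds with amortized update time $O(|\cA|)$ if each predicate $B_{\delta,p}(t,t')$ may be conjoined with a constraint $a\le\tm(t')-\tm(t)\le b$, where $a$ and $b$ depend on $\delta$ and $p$.
\end{cor}
\begin{proof}
We use the classical queue made of two stacks. Replace each table by three parts: a queue of items that are still too recent, a \emph{back} list with a table of all its items, and a \emph{front} stack. The oldest item of the front is on top, and each of its items comes with a table holding that item and all those below it. An item stored at position $j$ joins the queue and is dated $\tm(t_j)$.

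Before a lookup at time $\tau$, move the items dated at most $\tau-a$ from the queue to the back. Then, while the oldest item of the front and back is dated before $\tau-b$, pop it from the front. If the front is empty, first move all items of the back to it, newest first, building each table from the previous one by one call to $\op{store}$.

The items that satisfy the constraint are now those in the table of the back and in the topmost table of the front. Two calls to $\op{select}$ and one to $\op{union}$ answer the lookup. Each item is moved and stored a bounded number of times.
\end{proof}

\begin{cor}\label{cor:range}
Let timestamps be positions and fix a window size $w\ge2$. If binary predicates may also have the form $f_0(t)=g_0(t')\wedge g_1(t')\le f_1(t)\le g_2(t')$, then worst-case update time $O(|\cA|\log w)$ and output-linear delay can be achieved.
\end{cor}
\begin{proof}
For each such predicate and each value of $f_0$, keep the nodes $N_p^j$ in the leaves of a balanced search tree ordered by $f_1(t_j)$. Each inner vertex stores the $\op{union}$ of its children. With the staggered copies of Corollary~\ref{cor:pcea}, a tree has at most $2w$ leaves. An insertion recomputes $O(\log w)$ unions, and the bag~\eqref{eq:lookup} is the union of $O(\log w)$ stored nodes. Each union takes constant time and leaves the older nodes intact.
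\end{proof}

\paragraph{Heaps on paths} Eppstein's algorithm for the $k$ shortest paths~\cite{Epp98} needs, for every vertex of a rooted tree, a heap of bounded degree containing the values on the path to the root. He builds these heaps in linear time when the tree is known in advance. Theorem~\ref{thm:heap} settles the on-line case.

\begin{cor}\label{cor:paths}
Let a rooted tree grow by the addition of leaves, each carrying a value. In worst-case constant time and space per leaf, using only comparisons of values, one can maintain for every vertex a heap-ordered tree of out-degree at most four on the values of its root path. The $k$ smallest values on any root path can then be found in time $O(k)$.
\end{cor}
\begin{proof}
Take $r=1$ and reverse the order of the keys. Ignoring empty subtrees, a cover tree is then a min-heap with one item per node. The heap of a new leaf is obtained by one insertion into the heap of its parent. For the last claim we use Frederickson's theorem~\cite{Fre93}, in the form of~\cite{KKZZ19}: the $k$ smallest items of a heap-ordered tree of out-degree $d$ can be selected in time $O(dk)$.
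\end{proof}

\section{Future work}\label{sec:future}

Our automata report aggregates but do not test them. Unrestricted tests are out of reach. A silent loop can add up any subsequence of the stream, so testing the total for equality with a target encodes \textsc{Subset Sum}, and polynomial update time and delay would imply $\mathrm{P}=\mathrm{NP}$. It remains to determine which tests of the model in~\cite{BRS26} are compatible with constant update time.

Two of our bounds may not be final. We do not know whether Corollary~\ref{cor:gaps} can be made worst-case, or whether the logarithm in Corollary~\ref{cor:range} is needed for one-sided inequalities.

Finally, we enumerate one output per run. For ambiguous automata whose runs branch, removing repeated valuations within the same bounds is open.

\begin{thebibliography}{99}\small
\bibitem{ABJM17} A.~Amarilli, P.~Bourhis, L.~Jachiet, and S.~Mengel. A circuit-based approach to efficient enumeration. In \emph{ICALP}, 2017.
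\bibitem{BDG07} G.~Bagan, A.~Durand, and E.~Grandjean. On acyclic conjunctive queries and constant delay enumeration. In \emph{CSL}, 2007.
\bibitem{BKS17} C.~Berkholz, J.~Keppeler, and N.~Schweikardt. Answering conjunctive queries under updates. In \emph{PODS}, 2017.
\bibitem{BGJR21} P.~Bourhis, A.~Grez, L.~Jachiet, and C.~Riveros. Ranked enumeration of MSO logic on words. In \emph{ICDT}, 2021.
\bibitem{BRS26} P.~Bourhis, C.~Riveros, and A.~Salas. A formal query language and automata model for aggregation in complex event recognition. arXiv:2601.00967, 2026.
\bibitem{BO96} G.~S. Brodal and C.~Okasaki. Optimal purely functional priority queues. \emph{J. Funct. Program.}, 6(6), 1996.
\bibitem{CORE22} M.~Bucchi, A.~Grez, A.~Quintana, C.~Riveros, and S.~Vansummeren. CORE: a complex event recognition engine. \emph{Proc. VLDB Endow.}, 15(9), 2022.
\bibitem{Epp98} D.~Eppstein. Finding the $k$ shortest paths. \emph{SIAM J. Comput.}, 28(2):652--673, 1998.
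\bibitem{FLPS16} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM}, 63(4), 2016.
\bibitem{Fre93} G.~N. Frederickson. An optimal algorithm for selection in a min-heap. \emph{Inf. Comput.}, 104(2), 1993.
\bibitem{GR20} A.~Grez and C.~Riveros. Towards streaming evaluation of queries with correlation in complex event processing. In \emph{ICDT}, 2020.
\bibitem{GRUV21} A.~Grez, C.~Riveros, M.~Ugarte, and S.~Vansummeren. A formal framework for complex event recognition. \emph{ACM Trans. Database Syst.}, 46(4), 2021.
\bibitem{KKZZ19} H.~Kaplan, L.~Kozma, O.~Zamir, and U.~Zwick. Selection from heaps, row-sorted matrices, and $X+Y$ using soft heaps. In \emph{SOSA}, 2019.
\bibitem{LS24} M.~Lohrey and M.~L. Schmid. Enumeration for MSO-queries on compressed trees. \emph{Proc. ACM Manag. Data}, 2(2), 2024.
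\bibitem{MR22} M.~Mu\~noz and C.~Riveros. Streaming enumeration on nested documents. In \emph{ICDT}, 2022.
\bibitem{MR25} M.~Mu\~noz and C.~Riveros. Constant-delay enumeration for SLP-compressed documents. \emph{Log. Methods Comput. Sci.}, 21(1):17, 2025.
\bibitem{Oka98} C.~Okasaki. \emph{Purely Functional Data Structures}. Cambridge University Press, 1998.
\bibitem{OvL81} M.~H. Overmars and J.~van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. \emph{Inf. Process. Lett.}, 12(4), 1981.
\bibitem{PR24} D.~Pinto and C.~Riveros. Complex event recognition meets hierarchical conjunctive queries. \emph{Proc. ACM Manag. Data}, 2(5), 2024.
\bibitem{SZ22} B.~Sandlund and L.~Zhang. Selectable heaps and optimal lazy search trees. In \emph{SODA}, 2022.
\end{thebibliography}

\end{document}
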